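\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\Gtil}{\widetilde{G}}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\hess}{Hess}
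\DeclareMathOperator{\flux}{Flux}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[An elementary approach to the mass aspect]
{An elementary approach to the mass aspect function and to asymptotic rigidity for weakly regular asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gicquaud and Sakovich defined the mass aspect function of a weakly regular asymptotically hyperbolic metric, expressed it through the Ricci tensor, and proved its covariance by means of an asymptotic rigidity theorem. We give short, self-contained proofs of these results, under somewhat weaker hypotheses. For rigidity, we attach to each point the hyperbolic isometry that osculates the transition map there, and show by integration that these isometries converge at infinity. Covariance then follows from an $L^1$ inequality for the Killing operator, obtained from the geodesic flow. Neither Fredholm theory nor elliptic regularity is used.
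\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mass of a non-compact Riemannian manifold is computed in a chart at infinity. It becomes a geometric quantity only once one knows that any two admissible charts differ, to leading order, by an isometry of the model space. This property is called asymptotic rigidity. For Euclidean space it was proved by Bartnik \cite{Bartnik}, using harmonic coordinates, and by Chru\'sciel \cite{Chrusciel}, who integrated the transformation law of the Christoffel symbols. For hyperbolic space, under pointwise decay conditions, it is due to Chru\'sciel and Nagy \cite{CN} and to Chru\'sciel and Herzlich \cite{CH}; see also \cite{HerzlichMass,Michel}.

Let us recall the two classical notions of mass in the hyperbolic setting. Write the hyperbolic metric on the unit ball of $\bR^n$, $n\geq3$, as $b=\rho^{-2}|dy|^2$ with $\rho=(1-|y|^2)/2$. Wang \cite{Wang} considers metrics $g=b+e$ such that, near the unit sphere $\bS$,
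\begin{equation}\label{eqWang}
 e=\rho^{n-2}\bar e,\qquad \bar e\text{ is smooth up to }\bS,\qquad \bar e_{ij}y^j=0 .
\end{equation}
The Euclidean trace $m$ of $\bar e$ along $\bS$ is the \emph{mass aspect function}, and its integrals against $1,y^1,\dots,y^n$ form the mass vector. Chru\'sciel and Herzlich obtain this vector under much weaker decay, as the flux at infinity of
\begin{equation}\label{eqU}
 \bU(V,e)=V(\divg e-d\tr e)+(\tr e)\,dV-e(DV,\cdot),
\end{equation}
where $V$ solves $\hess V=Vb$.

Gicquaud and Sakovich \cite{GS} discovered that the whole mass aspect is recovered, as a distribution on $\bS$, if $V$ is only required to solve $\Delta V=nV$. Their definition applies to metrics that are locally in $L^\infty\cap W^{1,2}$ (compare \cite{LL,LM} in the Euclidean case). Their longest argument is the proof of asymptotic rigidity for $e\in W^{1,p}_\tau$, $p>n$, which is the only one we know in this class. It follows Bartnik's route. One proves an isomorphism theorem for $-\Delta^g+n$, singles out an $(n+1)$-dimensional space of eigenfunctions through a study of their boundary values, and restores the lost decay by an elliptic bootstrap.

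Our purpose is to reprove the main results of \cite{GS} by direct integration. These are:
\begin{itemize}
\item the existence and continuity of the mass aspect, and its agreement with that of Wang (Theorem \ref{thmADM} and Proposition \ref{propWang}; \cite[Section 4.1]{GS});
\item the formula in terms of the Ricci tensor (Theorem \ref{thmRicci}; \cite[Section 4.2]{GS}), with $W^{1,1}_\delta$ in place of $W^{2,1}_\delta$;
\item asymptotic rigidity (Theorem \ref{thmRigidity}; \cite[Theorem 5.2]{GS}), without the restrictions $\tau>3/2$ and $\tau+\frac{n-1}{p}<n$;
\item covariance (Theorem \ref{thmCovariance}; \cite[Section 5.3]{GS}), for all H\"older test functions and not only those in the little H\"older space.
\end{itemize}

The main simplification concerns rigidity. At each point $x$, the value of the transition map and the orthogonal part of its differential determine a Lorentz transformation $A(x)$. The form $A^{-1}dA$ is bounded pointwise by the two metric errors and their first derivatives. Integration along rays shows that $A$ has radial limits, and Morrey's inequality on spheres shows that these limits agree. If the error is measured in the norm attached to $x$, rather than in fixed Minkowski coordinates, the same integral gives the full decay rate at once. Three further points shorten the rest. The Hessian estimate for eigenfunctions follows by subtracting an affine function from the boundary data. The Ricci formula is a single linear identity. The extra term produced by a change of chart is controlled by integrating along geodesics.

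Several ingredients are borrowed. The definitions, the use of cutoff functions and of the Poisson integral, and the statements to be proved come from \cite{GS}. The divergence identity \eqref{eqDivZ} and the cancellation \eqref{eqCancel} are those of \cite{CH,Michel,GS}. Our rigidity argument is a hyperbolic and Sobolev counterpart of that of \cite{Chrusciel}, and it begins, like that of \cite{CN}, by comparing the two radial functions. Controlling the rotation of a map by its strain is an old idea in elasticity \cite{John}. Direct comparisons of the Ricci and ADM integrands appear in \cite{MT,WW,AT}, whereas \cite{HerzlichRicci,GS} use the Bianchi identity. Lemma \ref{lmKorn} is in the spirit of the Poincar\'e inequalities of tensor tomography \cite{Sharafutdinov}; for weighted $L^2$ Korn inequalities see \cite{CD}.

Section \ref{secPrelim} fixes notation and Section \ref{secEigen} treats the eigenfunctions. The mass aspect is constructed in Section \ref{secMass}. Rigidity and covariance are proved in Section \ref{secCharts}; the proof of rigidity depends only on Section \ref{secPrelim}.

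\section{Preliminaries}\label{secPrelim}

We regard $\bH^n$, $n\geq3$, as the upper unit hyperboloid in Minkowski space $(\bR^{n,1},\eta)$. Its points are written $x=(\cosh r,\theta\sinh r)$, or simply $(r,\theta)$, with $\theta\in\bS$, and $o$ is the point $r=0$. Then $\rho=(1+\cosh r)^{-1}$. The distance of $b$ is denoted by $d$, its connection by $D$, and its isometry group by $O_\uparrow(n,1)$.

\begin{definition}[\cite{GS}]\label{defAH}
Let $(M,g)$ be complete. A \emph{chart at infinity} is a diffeomorphism $\Phi:M\setminus K\to\bH^n\setminus K'$, with $K,K'$ compact, such that $C^{-1}b\leq\Phi_*g\leq Cb$ for some $C$. We set $e=\Phi_*g-b$, and call $g$ \emph{asymptotically hyperbolic of order} $\tau$ if $\rho^{-\tau}(|e|+|De|)\in L^2$.
\end{definition}

By the two-sided bound, $1+r\circ\Phi$ is comparable to one plus the $g$-distance from a fixed point. Hence the transition map between two charts is defined for large $r$ and sends $r\to\infty$ to $r\to\infty$.

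\medskip
\noindent\fbox{\parbox{0.97\textwidth}{Norms, traces, volumes and the identification of vectors with $1$-forms refer to $b$ unless another metric is named. Conditions and estimates involving a chart are understood on $\{r\geq R\}$, where $R$ is large and may be increased. We write $\lesssim$ for an inequality up to a constant independent of the point, and $\simeq$ if it holds both ways.}}

\subsection{Weighted spaces and fluxes}

A tensor $u$ is in $W^{k,p}_\tau$ if $\rho^{-\tau}|D^ju|\in L^p$ for $j\leq k$, and $L^p_\tau=W^{0,p}_\tau$. In polar coordinates,
\begin{equation}\label{eqNorm}
 \|u\|^p_{L^p_\tau}\simeq\int_R^\infty \ee^{p\lambda r}\,\big\||u|(r,\cdot)\big\|^p_{L^p(\bS)}\,dr,
 \qquad \lambda=\tau+\frac{n-1}{p}.
\end{equation}
By H\"older's inequality, $L^p_\tau\subset L^2_{1/2}$ if $p\geq2$ and $\lambda>n/2$. By Morrey's inequality on unit balls, $|u|\lesssim\rho^\tau$ if $u\in W^{1,p}_\tau$ and $p>n$.

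A \emph{cutoff sequence} is a sequence of locally Lipschitz functions $\chi_k$ on a neighborhood of infinity, each vanishing for large $r$, such that $|\chi_k|+|d\chi_k|$ is uniformly bounded and $\chi_k\to1$, $d\chi_k\to0$ almost everywhere. The sequences used in \cite{GS} are of this kind. For a locally integrable vector field $Z$ we put
\[
 \flux Z=-\lim_{k\to\infty}\int_{\{r\geq R\}}d\chi_k(Z)\,d\mu^b,
\]
provided that the limit exists and is the same for all cutoff sequences. By dominated convergence it does not depend on $R$. Throughout, $\psi$ is a smooth function that vanishes near $\{r\leq R\}$ and equals $1$ for large $r$.

\begin{lemma}\label{lmFlux}
If the distribution $\divg Z$ is in $L^1$, then $\flux Z$ exists and
\begin{equation}\label{eqFlux}
 \flux Z=\int\big(\psi\divg Z+d\psi(Z)\big)\,d\mu^b .
\end{equation}
The flux is zero if $Z\in L^1$, or if $Z$ is the divergence of an antisymmetric $2$-tensor $\Sigma\in W^{1,1}_{loc}$.
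\end{lemma}

\begin{proof}
Test $\divg Z$ against $\psi\chi_k$ and use dominated convergence to get \eqref{eqFlux}. Dominated convergence also settles the case $Z\in L^1$. If $Z=\divg\Sigma$, then $\int d\phi(Z)\,d\mu^b=0$ for every smooth $\phi$ with $d\phi$ compactly supported, since $\hess\phi$ is symmetric. So $\divg Z=0$ and \eqref{eqFlux} vanishes.
\end{proof}

\subsection{Expansion of the curvature}

In a chart at infinity we write $g=b+e$. The connections of $g$ and $b$ differ by $\Gamma^k_{ij}=\frac12g^{kl}(D_ie_{jl}+D_je_{il}-D_le_{ij})$, and
\begin{equation}\label{eqRic}
 \ric^g_{ij}=-(n-1)b_{ij}+D_k\Gamma^k_{ij}-D_i\Gamma^k_{kj}+\Gamma^k_{kl}\Gamma^l_{ij}-\Gamma^k_{il}\Gamma^l_{kj}.
\end{equation}
Contract with $g^{ij}=b^{ij}-e^{ij}+O(|e|^2)$ and move $g^{ij}$ inside the derivatives. This gives
\begin{equation}\label{eqScal}
 \scal^g+n(n-1)=(n-1)\tr e+\divg(\divg e-d\tr e+Q_1)+Q_0,
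\end{equation}
where $Q_0,Q_1$ are smooth functions of $(e,De)$ with $|Q_0|+|Q_1|\lesssim|e|^2+|De|^2$. For $e\in L^\infty\cap W^{1,2}_{loc}$, this formula defines $\scal^g$ as a distribution.

\subsection{The hyperboloid and the Lorentz group}

The flat derivative $\partial$ of $\bR^{n,1}$ is related to $D$ by the Gauss formula
\begin{equation}\label{eqGauss}
 \partial_XY=D_XY+b(X,Y)\,x .
\end{equation}
Let $\cN$ be the space of restrictions of linear forms to $\bH^n$. By \eqref{eqGauss}, its elements satisfy $\hess V=Vb$.

Each $x\in\bH^n$ defines a Euclidean norm $|W|_x^2=\eta(W,W)+2\eta(W,x)^2$ on $\bR^{n,1}$. It agrees with $b$ on $T_x\bH^n$, makes $x$ a unit normal to this space, and satisfies $|aW|_{ax}=|W|_x$ for $a\in O_\uparrow(n,1)$. Let $\|\cdot\|_x$ be the associated Hilbert--Schmidt norm on endomorphisms. Giving a path $a(t)$ in $O_\uparrow(n,1)$ the length $\int\|a^{-1}\dot a\|_x\,dt$ defines a left-invariant, hence complete, Riemannian metric. We denote its distance by $d_x$; it is infinite between the two components of the group.

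\begin{lemma}\label{lmGroup}
Let $x,y\in\bH^n$.
\begin{enumerate}
\item For $W\in\bR^{n,1}$ and $\Omega\in\mathfrak{so}(n,1)$ we have $|W|_x\leq\ee^{d(x,y)}|W|_y$ and $\|\Omega\|_x\leq\ee^{d(x,y)}\|\Omega\|_y$.
\item For $a\in O_\uparrow(n,1)$ we have $d(x,ax)\leq d_x(a,I)$. If $d(x,ax)\leq1$, then $\|a-I\|_x\leq C(n)\,d_x(a,I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H$ be the boost in the plane of $x$ and $y$ with $Hy=x$. Then $|W|_x=|H^{-1}W|_y$ and $\|\Omega\|_x=\|H^{-1}\Omega H\|_y$. In a suitable $|\cdot|_y$-orthonormal basis, $H$ is diagonal with entries $\ee^{d(x,y)},\ee^{-d(x,y)},1,\dots,1$. This gives the first bound. Lowering an index with $\eta$ preserves $\|\cdot\|_y$, and turns $\Omega$ into an antisymmetric form $\omega$ and $H^{-1}\Omega H$ into $\omega(H\cdot,H\cdot)$. The diagonal entries of $\omega$ vanish, and the others are multiplied by at most $\ee^{d(x,y)}$.

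(2) The curve $a(t)x$ has speed $|a^{-1}\dot a\,x|_x\leq\|a^{-1}\dot a\|_x$, which gives the first bound. For the second, we may assume $x=o$ after a conjugation. The smooth map $a\mapsto a-I$ is Lipschitz on the compact set $\{a:d(o,ao)\leq1\}$.
\end{proof}

\section{A Hessian estimate for eigenfunctions}\label{secEigen}

The test functions for the mass aspect are provided by the following result.

\begin{proposition}\label{propEigen}
For $v\in C^0(\bS)$ there is a unique solution $V=\cD v$ of $\Delta V=nV$ on $\bH^n$ such that $\rho V\to v$ uniformly as $r\to\infty$. It satisfies $\rho\,\partial_rV\to v$ uniformly. With $\cT=\hess V-Vb$ and $0\leq\alpha\leq2$, we have
\begin{equation}\label{eqEigen}
 |V|+|dV|+|\hess V|\lesssim\|v\|_{C^0}\,\rho^{-1},\qquad |\cT|\lesssim\|v\|_{C^\alpha}\,\rho^{\alpha-1}.
\end{equation}
\end{proposition}

\begin{proof}
If $\Delta V=nV$ and $\rho V\to0$, the maximum principle gives $|V|\leq\varepsilon\cosh r$ for every $\varepsilon>0$. This proves uniqueness. For $\omega\in\bS$ let
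\[
 \ell_\omega(x)=-\eta\big(x,(1,\omega)\big)=\ee^{-r}+\tfrac12|\theta-\omega|^2\sinh r\simeq\rho^{-1}(\rho+|\theta-\omega|)^2 .
\]
We have $\hess\ell_\omega=\ell_\omega b$, and $|d\ell_\omega|=\ell_\omega$ because $(1,\omega)$ is null. Hence $\Delta\ell_\omega^{-n}=n\ell_\omega^{-n}$, and the first two derivatives of $\ell_\omega^{-n}$ are $O(\ell_\omega^{-n})$. Define
\[
 \cD v=\frac1{|\bS|}\int_\bS\ell_\omega^{-n}\,v(\omega)\,d\omega .
\]
Fix $x=(r,\theta)$. If $|w(\omega)|\leq|\theta-\omega|^\alpha$ for all $\omega$, then at the point $x$
\begin{equation}\label{eqKernel}
 |\cD w|+|d\cD w|+|\hess\cD w|\lesssim\rho^n\int_0^\infty\frac{t^{\alpha+n-2}}{(\rho+t)^{2n}}\,dt\lesssim\rho^{\alpha-1}.
\end{equation}
The case $\alpha=0$ is the first estimate in \eqref{eqEigen}.

The eigenfunction $\cD1$ is smooth, radial and equal to $1$ at $o$, so $\cD1=\cosh r$. Since $|v(\omega)-v(\theta)|\leq\varepsilon+C_\varepsilon|\theta-\omega|$ for every $\varepsilon>0$, the cases $\alpha=0,1$ of \eqref{eqKernel} show that $V=\cD v$ satisfies
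\[
 |V-v(\theta)\cosh r|+|dV-v(\theta)\sinh r\,dr|=o(\rho^{-1}).
\]
This gives both limits. By uniqueness, $\cD$ maps restrictions of affine functions of $\bR^n$ into $\cN$.

Finally let $v\in C^\alpha(\bS)$. Put $a(\omega)=v(\theta)$ if $\alpha\leq1$, and $a(\omega)=v(\theta)+\operatorname{grad}v(\theta)\cdot\omega$ if $\alpha>1$. Then $|v-a|(\omega)\lesssim\|v\|_{C^\alpha}|\theta-\omega|^\alpha$. As $\cD a\in\cN$, replacing $v$ by $v-a$ does not change $\cT$, and \eqref{eqKernel} gives the required bound at $x$.
\end{proof}

\section{The mass aspect function in weak regularity}\label{secMass}

\subsection{The ADM type formula}

With $\bU$ as in \eqref{eqU}, we set
\[
 \pp(e,V)=\flux\bU(V,e),\qquad P(e,v)=\pp(e,\cD v).
\]

\begin{theorem}\label{thmADM}
Let $g$ be asymptotically hyperbolic of order $1/2$, with $\scal^g+n(n-1)\in L^1_1$.
\begin{enumerate}
\item The flux $\pp(e,V)$ exists for every $V\in\cN$.
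\item If $e\in L^1_\delta$ with $\delta\in[-1,1]$, then it exists for every $V\in\cD(C^{1-\delta}(\bS))$, and $P(e,\cdot)$ is a continuous linear form on $C^{1-\delta}(\bS)$.
\end{enumerate}
If moreover $e$ is $C^1$ and $|e|+|De|\lesssim\rho^\tau$ with $\tau>n/2$, then in both cases $\pp(e,V)$ is the limit of the integrals of $\bU(V,e)(\partial_r)$ over the spheres $\{r=s\}$ as $s\to\infty$.
\end{theorem}

\begin{proof}
Let $Z=\bU(V,e)+VQ_1$. Since $\Delta V=nV$, the product rule gives
\[
 \divg\bU(V,e)=V\big(\divg(\divg e-d\tr e)+(n-1)\tr e\big)-\langle\cT,e\rangle .
\]
Therefore, by \eqref{eqScal},
\begin{equation}\label{eqDivZ}
 \divg Z=V\big(\scal^g+n(n-1)\big)-VQ_0+dV(Q_1)-\langle\cT,e\rangle .
\end{equation}
The first three terms are integrable because $|V|+|dV|\lesssim\rho^{-1}$, and so is $VQ_1$. The last term vanishes in case (1). In case (2) it is bounded by a multiple of $\|v\|_{C^{1-\delta}}\rho^{-\delta}|e|$. By Lemma \ref{lmFlux}, $\pp(e,V)=\flux Z$ exists, and \eqref{eqFlux} and \eqref{eqEigen} give $|P(e,v)|\lesssim\|v\|_{C^{1-\delta}}$.

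Under the last assumption $Z$ is continuous, so its integrals over spheres converge by the divergence theorem. A radial cutoff sequence identifies the limit with $\flux Z$. The term $VQ_1=O(\rho^{2\tau-1})$ does not contribute, since $2\tau-1>n-1$.
\end{proof}

\begin{proposition}\label{propWang}
If $e$ satisfies \eqref{eqWang}, then Theorem \ref{thmADM} applies for every $\delta\in[-1,1)$, and $P(e,v)=n\int_\bS mv\,d\theta$.
\end{proposition}

\begin{proof}
The tensors $e$, $De$, $D^2e$ are $O(\rho^n)$, so $e\in W^{1,2}_{1/2}\cap L^1_\delta$. Put $u=\tr e=\rho^nm+O(\rho^{n+1})$ and $\beta=\divg e-du$. The condition $e(\partial_r,\cdot)=0$ gives $(\divg e)(\partial_r)=-u\coth r$. As $\partial_r\rho=-\rho+O(\rho^2)$, we find
\[
 \beta(\partial_r)=(n-1)\rho^nm+O(\rho^{n+1}).
\]
These expansions are smooth in $(\rho,\theta)$ and may be differentiated. The components of $\beta$ in coordinates on $\bS$ are $O(\rho^n)$, together with their $\theta$-derivatives. Hence
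\[
 \divg\beta=\big(\partial_r+(n-1)\coth r\big)\beta(\partial_r)+O(\rho^{n+2})=-(n-1)u+O(\rho^{n+1}).
\]
By \eqref{eqScal}, $\scal^g+n(n-1)$ is $O(\rho^{n+1})$ and so lies in $L^1_1$. Finally, Proposition \ref{propEigen} gives
\[
 \bU(V,e)(\partial_r)=V\beta(\partial_r)+u\,\partial_rV=\rho^{n-1}\big(nmv+o(1)\big),
\]
and $\rho\sinh r\to1$.
\end{proof}

\subsection{The formula involving the Ricci tensor}

Let $\Gtil^g=\ric^g-\frac12\scal^g\,g-\frac{(n-1)(n-2)}2g$, so that $\Gtil^b=0$.

\begin{theorem}\label{thmRicci}
In the setting of Theorem \ref{thmADM}, assume that $e\in W^{2,2}_{1/2}$, and in case (2) that $e\in W^{1,1}_\delta$. Then
\[
 \flux\Gtil^g(DV,\cdot)=-\tfrac{n-2}2\,\pp(e,V).
\]
\end{theorem}

\begin{proof}
Let $G$ be the part of $\Gtil^g$ that is linear in $e$. By \eqref{eqRic}, $|\Gtil^g-G|\lesssim|e|^2+|De|^2+|e||D^2e|$, which is in $L^1_1$. So we may replace $\Gtil^g$ by $G$. From \eqref{eqRic}, \eqref{eqScal} and the commutation rule $D^kD_je_{ik}=D_jD^ke_{ik}-ne_{ij}+(\tr e)b_{ij}$, we get
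\begin{align*}
 2G_{ij}={}&D^kD_ie_{jk}+D_jD^ke_{ik}-\Delta e_{ij}-D_iD_j\tr e+(\Delta\tr e-\divg\divg e)\,b_{ij}\\
 &-(n-2)\big((\tr e)b_{ij}-e_{ij}\big).
\end{align*}
With $i$ raised, the first line is $\delta^{ikl}_{jst}D_kD^se^t_l$, where $\delta^{ikl}_{jst}$ is the $3\times3$ determinant of Kronecker symbols. Contract with $D^jV$, and use
\[
 D_kD^jV=V\delta^j_k+\cT^j_k,\qquad \delta^{ikl}_{kst}=-(n-2)(\delta^i_s\delta^l_t-\delta^i_t\delta^l_s).
\]
The result is
\begin{equation}\label{eqSuper}
 2G^i_jD^jV+(n-2)\,\bU(V,e)^i=D_k\big(\delta^{ikl}_{jst}\,D^jV\,D^se^t_l\big)-\delta^{ikl}_{jst}\,\cT^j_k\,D^se^t_l .
\end{equation}
The first term on the right is the divergence of an antisymmetric tensor. The second is zero in case (1) and integrable in case (2). Both have zero flux by Lemma \ref{lmFlux}.
\end{proof}

If $V\in\cN$ and $e$ is $C^2$ with $|e|+|De|+|D^2e|\lesssim\rho^\tau$, $\tau>n/2$, integrating \eqref{eqSuper} over spheres gives the same relation between the classical surface integrals.

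\section{Changes of chart at infinity}\label{secCharts}

In this section $\Phi_1,\Phi_2$ are two charts at infinity for $(M,g)$, and
\[
 e_i=\Phi_{i*}g-b,\qquad\Psi=\Phi_2\circ\Phi_1^{-1},\qquad h=\Psi^*b-b=e_1-\Psi^*e_2 .
\]

\subsection{Asymptotic rigidity}

\begin{theorem}\label{thmRigidity}
Suppose that $e_1,e_2\in W^{1,p}_\tau$, where $n<p<\infty$ and $\lambda=\tau+\frac{n-1}p\geq2$. Then there are $B\in O_\uparrow(n,1)$ and a vector field $\zeta\in W^{2,p}_\tau$ such that
\[
 \Psi(x)=B\big(\exp_x\zeta(x)\big).
\]
\end{theorem}

We prepare the proof with three claims. Note that $\tau>1$, so $|e_i|\lesssim\ee^{-r}$, and that $d\Psi$ and its inverse are bounded. Let $Dd\Psi(X,Y)=D_X(d\Psi\,Y)-d\Psi(D_XY)$ be the Hessian of $\Psi$ as a map into $\bH^n$.

\begin{claim}\label{cl1}
We have $\rho\circ\Psi\simeq\rho$, and $f=|h|+|Dd\Psi|$ belongs to $L^p_\tau$.
\end{claim}

\begin{proof}
The map $\Psi$ is an isometry from $b+e_1$ to $b+e_2$. Hence $\tilde r=r\circ\Psi$ satisfies
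\[
 (1-C\ee^{-\tilde r})\,\partial_r\tilde r\leq|d\Psi(\partial_r)|_{b+e_2}=|\partial_r|_{b+e_1}\leq1+C\ee^{-r}.
\]
Integrating from $r=R$ gives $\tilde r\leq r+C'$. The same argument applies to $\Psi^{-1}$, so $\rho\circ\Psi\simeq\rho$. In particular, composition with $\Psi$ preserves all weighted Lebesgue spaces. Since $\Psi$ also intertwines the connections $D+\Gamma_1$ and $D+\Gamma_2$ of the two metrics,
\begin{equation}\label{eqChristoffel}
 Dd\Psi(X,Y)=d\Psi\big(\Gamma_1(X,Y)\big)-\Gamma_2(d\Psi\,X,d\Psi\,Y).
\end{equation}
Thus $f\lesssim|e_1|+|De_1|+(|e_2|+|De_2|)\circ\Psi$.
\end{proof}

View $h$ as an endomorphism and let $J=(I+h)^{-1/2}$. Differentiating $b+h=b(d\Psi\cdot,d\Psi\cdot)$ gives $|Dh|\lesssim f$, so
\[
 |J-I|+|J^{-1}-I|+|DJ|\lesssim f .
\]
The map $d\Psi\circ J$ is a linear isometry from $T_x\bH^n$ to $T_{\Psi(x)}\bH^n$. We can therefore define the \emph{osculating isometry} $A(x)\in O_\uparrow(n,1)$ by
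\begin{equation}\label{eqA}
 A(x)\,x=\Psi(x),\qquad A(x)\,Y=d\Psi(JY)\quad\text{for }Y\in T_x\bH^n .
\end{equation}

\begin{claim}\label{cl2}
For $X\in T_x\bH^n$ we have $\|A^{-1}\partial_XA\|_x\lesssim f(x)\,|X|$.
\end{claim}

\begin{proof}
Differentiate \eqref{eqA}, using \eqref{eqGauss} at $x$ and at $\Psi(x)$:
\begin{align*}
 (\partial_XA)\,x&=d\Psi(X-JX),\\
 (\partial_XA)\,Y&=Dd\Psi(X,JY)+d\Psi\big((D_XJ)Y\big)+b(J^{-1}X-X,Y)\,\Psi(x).
\end{align*}
For $|Y|=1$, both right-hand sides are $O(f|X|)$ in the norm $|\cdot|_{\Psi(x)}$. It remains to recall that $|A(x)^{-1}W|_x=|W|_{\Psi(x)}$.
\end{proof}

\begin{claim}\label{cl3}
There are $B\in O_\uparrow(n,1)$ and $F\in L^p_\tau$ such that $d_x(A(x),B)\lesssim F(x)$ almost everywhere.
\end{claim}

\begin{proof}
Set
\[
 F(r,\theta)=\int_0^\infty\ee^tf(r+t,\theta)\,dt .
\]
By \eqref{eqNorm} and Minkowski's inequality, $\|F\|_{L^p_\tau}\lesssim\|f\|_{L^p_\tau}\int_0^\infty\ee^{(1-\lambda)t}\,dt<\infty$. In particular $F$ is finite along almost every ray.

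Let $x=(r,\theta)$ lie on such a ray. By Claim \ref{cl2} and Lemma \ref{lmGroup}(1), the path $t\mapsto A(r+t,\theta)$ has $d_x$-speed $\lesssim\ee^tf(r+t,\theta)$, and so has finite length. It therefore converges to some $B(\theta)$, and
\[
 d_x\big(A(x),B(\theta)\big)\lesssim F(x).
\]

It remains to see that $B(\theta)$ does not depend on $\theta$. A unit vector of $\bS$ has $b$-length $\sinh r$ at radius $r$. By the same two results, the map $\theta\mapsto A(r,\theta)$ has derivative $\lesssim\ee^{2r}f(r,\theta)$ with respect to $d_o$. Morrey's inequality on $\bS$, applied to the real function $\theta\mapsto d_o(A(r,\theta),A(r,\theta'))$, gives
\[
 d_o\big(A(r,\theta),A(r,\theta')\big)\lesssim\ee^{2r}\|f(r,\cdot)\|_{L^p(\bS)}\qquad\text{for all }\theta,\theta' .
\]
As $\lambda\geq2$, the right-hand side is in $L^p(dr)$ by \eqref{eqNorm}. It thus tends to zero along some sequence $r_k\to\infty$, and $B(\theta)=B(\theta')$.
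\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRigidity}]
Replacing $\Phi_2$ by $B^{-1}\circ\Phi_2$ leaves $h$ and $f$ unchanged and replaces $A$ by $B^{-1}A$. So we may assume that $B=I$. The function $d(x,\Psi(x))$ has bounded gradient, and it lies in $L^p$ by Claim \ref{cl3} and Lemma \ref{lmGroup}(2). Hence it tends to zero at infinity, and the same lemma gives $\|A(x)-I\|_x\lesssim F(x)$.

Consider the $\bR^{n,1}$-valued function $U(x)=\Psi(x)-x$. By \eqref{eqA} and \eqref{eqGauss},
\[
 U=(A-I)x,\qquad\partial_XU=AJ^{-1}X-X,\qquad\hess U=Dd\Psi+h\otimes\Psi+b\otimes U .
\]
The norms $|\cdot|_x$ and $|\cdot|_{\Psi(x)}$ are now uniformly equivalent, so these three quantities are $O(F+f)$ in the norm $|\cdot|_x$. Let $W^\top=W+\eta(W,x)x$ be the projection onto $T_x\bH^n$, and put $\xi=U^\top$. Then
\begin{align*}
 D_X\xi&=(\partial_XU)^\top+\eta(U,x)X,\\
 D^2_{Y,X}\xi&=\big(\hess U(Y,X)\big)^\top+\eta(\partial_XU,x)Y+\big(\eta(\partial_YU,x)+\eta(U,Y)\big)X .
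\end{align*}
It follows that $|\xi|+|D\xi|+|D^2\xi|\lesssim F+f$. Since $\xi$ is also the tangential part of $\Psi(x)\in\bH^n$, we have shown that
\begin{equation}\label{eqXi}
 \Psi(x)=\sqrt{1+|\xi|^2}\;x+\xi,\qquad\xi\in W^{2,p}_\tau .
\end{equation}
Equivalently, $\Psi(x)=\exp_x\zeta$ with $\zeta=\frac{\arsinh|\xi|}{|\xi|}\,\xi$. The scalar factor is a smooth function of $|\xi|^2$, and $\xi$ and $D\xi$ are bounded because $p>n$. Hence $\zeta\in W^{2,p}_\tau$.
\end{proof}

\begin{remark}
If each $e_i$ is in $W^{1,p}_\tau$ on the whole image of its chart, the conclusion holds on the whole domain of $\Psi$. Indeed, the formulas for $\xi$ and $\zeta$ make sense everywhere. On the part $r\leq R$ of the domain, $\Psi$ and $d\Psi$ are bounded, and $Dd\Psi\in L^p$ by \eqref{eqChristoffel}.
\end{remark}

\subsection{The transformation law of the mass aspect}

For $V\notin\cN$, a change of chart produces the term $\cT(\xi,\cdot)$. The next lemma will show that it is integrable.

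\begin{lemma}\label{lmKorn}
Let $|\delta|<n-1$, and let $\xi$ be a $C^1$ vector field on $\bH^n$ with $|\xi|\to0$ at infinity. Then
\[
 \int_{\bH^n}\rho^{-\delta}|\xi|\,d\mu^b\leq C(n,\delta)\int_{\bH^n}\rho^{-\delta}|\lie_\xi b|\,d\mu^b .
\]
\end{lemma}

\begin{proof}
Let $\varphi_t$ be the geodesic flow on the unit tangent bundle; it preserves the Liouville measure. Along a geodesic $\gamma(t)=x\cosh t+w\sinh t$ we have $\frac d{dt}b(\xi,\dot\gamma)=\frac12\lie_\xi b(\dot\gamma,\dot\gamma)$. Since $|\xi|\to0$ and $|d\log\rho|\leq1$,
\begin{equation}\label{eqRay}
 \rho(x)^{-\delta}|b(\xi(x),w)|\leq\int_0^\infty\ee^{|\delta|t}\,\big(\rho^{-\delta}|\lie_\xi b|\big)(\gamma(t))\,dt .
\end{equation}
Let $E$ be the set of unit vectors $w$ that point outward, that is, whose time component satisfies $w^0\geq0$. Over $x\neq o$ it is a hemisphere, on which the integral of $|b(\xi(x),w)|$ is a fixed multiple of $|\xi(x)|$.

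For $w\in E$ we have $\dot\gamma^0\cosh t-\gamma^0\sinh t=w^0\geq0$. As $\gamma^0=\cosh r$, this gives $dr(\dot\gamma(t))\geq\tanh t$. So each fiber of $\varphi_t(E)$ lies in a spherical cap about $\partial_r$ of radius $\arcsin(1/\cosh t)$, and has measure $\lesssim\ee^{-(n-1)t}$. Integrating \eqref{eqRay} over $E$ and changing variables by $\varphi_t$, we obtain
\[
 \int\rho^{-\delta}|\xi|\,d\mu^b\lesssim\int_0^\infty\ee^{(|\delta|-n+1)t}\,dt\int\rho^{-\delta}|\lie_\xi b|\,d\mu^b .\qedhere
\]
\end{proof}

\begin{theorem}\label{thmCovariance}
In the setting of Theorem \ref{thmRigidity}, assume also that $\lambda>n/2$. Suppose that either
\begin{enumerate}
\item $V\in\cN$, or
\item $e_1,e_2\in L^1_\delta$ with $\delta\in[-1,1]$, and $V=\cD v$ with $v\in C^{1-\delta}(\bS)$.
\end{enumerate}
Then
\[
 \pp(e_2,V)=\pp(e_1,V\circ B),
\]
each side being defined as soon as the other is. Both are defined if $\scal^g+n(n-1)\in L^1_1$.
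\end{theorem}

\begin{proof}
The last statement follows from Theorem \ref{thmADM}, since $W^{1,p}_\tau\subset W^{1,2}_{1/2}$. About $V$ we shall use only that $\Delta V=nV$, that $|V|+|dV|+|\hess V|\lesssim\rho^{-1}$, and that $\cT=0$ in case (1) and $|\cT|\lesssim\rho^{-\delta}$ in case (2). These properties pass to $V\circ B$. Moreover $\pp(e_2,V)=\pp(B^*e_2,V\circ B)$, and $B^*e_2$ is the metric error of the chart $B^{-1}\circ\Phi_2$. So we may assume that $B=I$ and that \eqref{eqXi} holds. Put
\[
 q=|e_1|+|De_1|+|\xi|+|D\xi|+|D^2\xi| .
\]
Then $q\in L^p_\tau\subset L^2_{1/2}$, so vector fields of size $O(\rho^{-1}q^2)$ have zero flux.

We first linearize in $\xi$. With $c=\sqrt{1+|\xi|^2}$, formulas \eqref{eqXi} and \eqref{eqGauss} give $d\Psi\,X=cX+D_X\xi+(dc+\xi^\flat)(X)\,x$. Therefore
\[
 h=c\,\lie_\xi b+|\xi|^2b+b(D_\cdot\xi,D_\cdot\xi)-(dc+\xi^\flat)\otimes(dc+\xi^\flat).
\]
Since $\xi$ and $D\xi$ are bounded,
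\begin{equation}\label{eqLin}
 |h|+|Dh|\lesssim q,\qquad|h-\lie_\xi b|+|D(h-\lie_\xi b)|\lesssim q^2 .
\end{equation}
Next, regard $W=DV$ as an $\bR^{n,1}$-valued function. Then
\[
 d(V\circ\Psi-V)(X)=\eta(W\circ\Psi-W,X)+\eta(W\circ\Psi,d\Psi\,X-X).
\]
The geodesic from $x$ to $\Psi(x)$ has length at most $|\xi|$. Along it, $W$ and its derivative are $O(\rho(x)^{-1})$ in the norm $|\cdot|_x$, by \eqref{eqGauss} and Lemma \ref{lmGroup}(1). Hence
\begin{equation}\label{eqV}
 |V\circ\Psi-V|+|d(V\circ\Psi-V)|\lesssim\rho^{-1}q .
\end{equation}

We now change variables. Let $Z=\bU(V,e_2)$, seen as a vector field, and let $j=d\mu^{b+h}/d\mu^b$. Composition with $\Psi$ or $\Psi^{-1}$ preserves cutoff sequences, so $\flux Z=\flux(j\,\Psi^*Z)$ whenever either side exists. By naturality, $\Psi^*Z$ is the field $\bU(V\circ\Psi,e_1-h)$ computed with the background metric $b+h$. Replacing this background by $b$, and $j$ by $1$, causes an error $O(\rho^{-1}(|h|+|Dh|)\,q)$. Together with \eqref{eqLin} and \eqref{eqV}, this yields
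\[
 j\,\Psi^*Z=\bU(V,e_1)-\bU(V,\lie_\xi b)+O(\rho^{-1}q^2).
\]

It remains to show that $\bU(V,\lie_\xi b)$ has zero flux. Consider the antisymmetric tensor
\[
 \Sigma_{ik}=V(D_i\xi_k-D_k\xi_i)+2\xi_iD_kV-2\xi_kD_iV .
\]
Using $D^iD_k\xi_i=D_k\divg\xi-(n-1)\xi_k$, $\hess V=Vb+\cT$ and $\Delta V=nV$, we find
\begin{equation}\label{eqCancel}
 \bU(V,\lie_\xi b)_k=D^i\Sigma_{ik}-2\,\cT_{ik}\xi^i .
\end{equation}
By Lemma \ref{lmFlux}, it suffices that $\cT(\xi,\cdot)\in L^1$. In case (1) this field vanishes. In case (2), $h=e_1-\Psi^*e_2\in L^1_\delta$ by Claim \ref{cl1}, and $q^2\in L^1_1\subset L^1_\delta$. So $\lie_\xi b\in L^1_\delta$ by \eqref{eqLin}. Lemma \ref{lmKorn} applies to $\psi\xi$, because $|\delta|\leq1<n-1$, and gives $\xi\in L^1_\delta$. As $|\cT|\lesssim\rho^{-\delta}$, the proof is complete.
\end{proof}

\begin{remark}
To read the result on the sphere, write $B(1,\theta)=\kappa(\theta)\,(1,\bar B\theta)$, where $\kappa>0$ and $\bar B$ is the conformal map of $\bS$ induced by $B$. Since $\rho/(\rho\circ B)\to\kappa$ at infinity, uniqueness in Proposition \ref{propEigen} gives $(\cD v)\circ B=\cD(\kappa\cdot v\circ\bar B)$. Hence
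\[
 P(e_2,v)=P(e_1,\kappa\cdot v\circ\bar B)\qquad\text{for all }v\in C^{1-\delta}(\bS).
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} E. Altas and B. Tekin, \emph{Conserved charges in AdS: a new formula}, Phys. Rev. D \textbf{99} (2019), 044026.

\bibitem{Bartnik} R. Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. \textbf{39} (1986), 661--693.

\bibitem{Chrusciel} P. T. Chru\'sciel, \emph{Boundary conditions at spatial infinity from a Hamiltonian point of view}, Topological properties and global structure of space-time (Erice, 1985), Plenum, 1986, 49--59; arXiv:1312.0254.

\bibitem{CD} P. T. Chru\'sciel and E. Delay, \emph{Exotic hyperbolic gluings}, J. Differential Geom. \textbf{108} (2018), 243--293; arXiv:1511.07858.

\bibitem{CH} P. T. Chru\'sciel and M. Herzlich, \emph{The mass of asymptotically hyperbolic Riemannian manifolds}, Pacific J. Math. \textbf{212} (2003), 231--264.

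\bibitem{CN} P. T. Chru\'sciel and G. Nagy, \emph{The mass of spacelike hypersurfaces in asymptotically anti-de Sitter space-times}, Adv. Theor. Math. Phys. \textbf{5} (2001), 697--754.

\bibitem{GS} R. Gicquaud and A. Sakovich, \emph{A definition of the mass aspect function for weakly regular asymptotically hyperbolic manifolds}, arXiv:2502.00125.

\bibitem{HerzlichMass} M. Herzlich, \emph{Mass formulae for asymptotically hyperbolic manifolds}, AdS/CFT correspondence: Einstein metrics and their conformal boundaries, Eur. Math. Soc., 2005, 103--121.

\bibitem{HerzlichRicci} M. Herzlich, \emph{Computing asymptotic invariants with the Ricci tensor on asymptotically flat and asymptotically hyperbolic manifolds}, Ann. Henri Poincar\'e \textbf{17} (2016), 3605--3617.

\bibitem{John} F. John, \emph{Rotation and strain}, Comm. Pure Appl. Math. \textbf{14} (1961), 391--413.

\bibitem{LL} D. A. Lee and P. G. LeFloch, \emph{The positive mass theorem for manifolds with distributional curvature}, Comm. Math. Phys. \textbf{339} (2015), 99--120.

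\bibitem{LM} S. Lundgren and B. Meco, \emph{A generalization of the ADM mass for asymptotically Euclidean manifolds of weak regularity}, arXiv:2506.02670.

\bibitem{MT} P. Miao and L.-F. Tam, \emph{Evaluation of the ADM mass and center of mass via the Ricci tensor}, Proc. Amer. Math. Soc. \textbf{144} (2016), 753--761.

\bibitem{Michel} B. Michel, \emph{Geometric invariance of mass-like asymptotic invariants}, J. Math. Phys. \textbf{52} (2011), 052504; arXiv:1012.3775.

\bibitem{Sharafutdinov} V. A. Sharafutdinov, \emph{Integral geometry of tensor fields}, VSP, Utrecht, 1994.

\bibitem{WW} G. Wang and J. Wu, \emph{Chern's magic form and the Gauss--Bonnet--Chern mass}, Math. Z. \textbf{287} (2017), 843--854.

\bibitem{Wang} X. Wang, \emph{The mass of asymptotically hyperbolic manifolds}, J. Differential Geom. \textbf{57} (2001), 273--299.

\end{thebibliography}

\end{document}
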